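\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\jobs}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\area}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bx}[4]{\draw (#1,#2) rectangle node{\scriptsize #4} (#1+1.4,#3);}

\title{A Short Proof of the Linear Time $2$-Approximation for Multiple Cluster Scheduling and Multiple Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiple Cluster Scheduling and Multiple Strip Packing ask for a placement of $n$ rigid jobs on $N$ identical clusters or strips with minimum makespan.
Jansen and Rau showed that the ratio $2$, which is optimal unless $\mathrm{P}=\mathrm{NP}$, can be reached in time $\Oh(n)$ for $N\geq 3$.
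Their proof develops an asymptotic approximation scheme for each of the two problems.
We give one short proof for both problems that needs no approximation scheme.

If $N$ is large, we round a linear program of constant size.
If $N$ is bounded, we glue the jobs into a constant number of boxes and schedule the boxes optimally.
The analysis of this step is short because narrow jobs never have to be fitted between the other jobs: on a cluster of their own, they are dense enough to pay for all rounding losses.
The running time is $\Oh(n)$ for $N=2$ as well, which answers a question of Jansen and Rau.
The hidden constants remain very large.
\end{abstract}

\section{Introduction}

An instance of \emph{Multiple Cluster Scheduling} (MCS) consists of $N$ clusters with $m$ identical machines each and a set $\jobs$ of $n$ jobs.
Job $j$ occupies $q(j)\leq m$ machines of one cluster for $p(j)$ consecutive time units, where both numbers are positive integers.
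A schedule assigns a cluster and a start time to each job such that no cluster ever has more than $m$ machines in use.
The goal is to minimize the makespan, that is, the time at which the last job ends.

In \emph{Multiple Strip Packing} (MSP), the jobs are rectangles and the clusters are strips of a common width $W$.
The rectangles have to be placed into the strips without rotation or overlap, and the largest height used is to be minimized.
This is the variant of MCS in which each job needs a fixed interval of machines.
For either problem, $\OPT$ denotes the optimal value, and an algorithm has ratio $\alpha$ if its solutions have value at most $\alpha\OPT$.
We assume $n>N$, as otherwise each job can have its own cluster.

Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm for these problems has a ratio below $2$ \cite{Zhuk}.
Ye, Han and Zhang \cite{YHZ} obtained the ratio $2+\eps$.
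The first algorithms with ratio $2$ \cite{BDJOT,JT} have polynomial running times of very high degree.
Jansen and Rau \cite{JR} reduced the running time to $\Oh(n)$ for $N\geq 3$.
For $N\leq 2$ they need time $\Oh(n\log n)$ for MCS and $\Oh(n\log^2 n/\log\log n)$ for MSP, and they ask whether linear time is possible for $N=2$.
We prove their main result, Theorems 1 and 2 of \cite{JR}, in the following stronger form.

\begin{theorem}\label{thm:MCS}
MCS has an algorithm with ratio $2$ that runs in time $\Oh(n)$ if $N\geq 2$ and in time $\Oh(n\log n)$ if $N=1$.
\end{theorem}

\begin{theorem}\label{thm:MSP}
MSP has an algorithm with ratio $2$ that runs in time $\Oh(n)$ if $N\geq 2$ and in time $\Oh(n\log^2 n/\log\log n)$ if $N=1$.
\end{theorem}

The hidden constants do not depend on $N$, $m$ or $W$.
Arithmetic operations, including rounding to an integer, are counted at unit cost, as they are in \cite{JR}.

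The proof in \cite{JR} first places all jobs on one cluster with makespan $(1+\eps)N\OPT+p_{\max}$, where $p_{\max}$ is the largest processing time, and then cuts this schedule into pieces.
Most of the work lies in the first step, which needs one asymptotic approximation scheme (AEPTAS) for MCS and another for MSP.
These schemes have to interleave jobs that are narrow and high with jobs that are wide and flat.
For MSP, this takes a structure theorem that partitions an optimal packing into boxes.

We avoid the interleaving.
Once the narrow jobs are deleted from an optimal schedule, each horizontal line meets only a constant number of jobs, and sorting the lines gives all the structure we need.
The narrow jobs are then put back by an area argument.
As a result, we need neither of the two schemes, no structure theorem from the literature and no search for the value of $\OPT$.
Apart from linear time selection and basic solutions of linear programs, the only result used without proof is Steinberg's theorem \cite{Steinberg}, which \cite{JR} uses too.

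\subsection{Related Work}

Table~\ref{tab:results} lists the results closest to ours.
The most recent ones are due to Edler, Jansen, Ohnesorge and Pirotton \cite{EJOP}.
They give a practical algorithm with makespan $\frac43\OPT+p_{\max}$ on one cluster, which is the guarantee that the cutting step of \cite{JR} needs when $3$ divides $N$.
For general $N$ they reach the ratios $9/4$ and $2+\Oh(1/N)$ for MCS.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|p{0.42\textwidth}|l}
Problem & Ratio & Remarks & Source\\ \hline
MCS, MSP & $2+\eps$ & Distributes the jobs by area & \cite{YHZ}\\
MSP & $2$ & Polynomial of high degree & \cite{BDJOT}\\
MCS & $2$ & Polynomial of high degree & \cite{JT}\\
MCS, MSP & $2$ & $\Oh(n)$ for $N\geq 3$; two AEPTASs & \cite{JR}\\
MCS & $9/4$ & $\Oh(n\log n)$; practical & \cite{EJOP}\\
MCS & $2+\Oh(1/N)$ & $\Oh(n\log n)$; practical & \cite{EJOP}\\ \hline
MCS, MSP & $2$ & $\Oh(n)$ for $N\geq 2$ & This paper
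\end{tabular}
\caption{Algorithms with ratio close to $2$.}
\label{tab:results}
\end{table}

Most of our tools are known.
Treating large and bounded $N$ separately, and stacking two packings of height $\OPT$ in one strip, follows Bougeret et al.\ \cite{BDJOT}.
A similar division is used for two-dimensional bin packing \cite{HJPSS} and demand bin packing \cite{KKRSV}.
Assigning jobs to clusters by area and applying Steinberg's theorem to each cluster is the approach of \cite{YHZ}.
The factor $4/3$ in Lemma~\ref{lem:nextfit} plays the same role as in the cutting step of \cite{JR}, and the bucket sort in Lemma~\ref{lem:sticks} also comes from that paper.

The shelves in Lemma~\ref{lem:sticks} are those of Coffman et al.\ \cite{CGJT}.
Linear grouping and its use with a configuration linear program are due to Fernandez de la Vega and Lueker \cite{FL} and, for rectangles, to Kenyon and R\'emila \cite{KR}.
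Containers for flat rectangles appear, for example, in \cite{JS}.
Our choice of the large jobs is a variant of an argument from \cite{SW,JP}.
The contribution of this paper is the distribution technique of Lemma~\ref{lem:distribute}, which lets these tools be used in their simplest form.

\subsection*{Organization of this Paper}

Section~\ref{sec:distribution} presents the distribution technique.
Section~\ref{sec:simplify} describes two rounding steps, one for narrow and one for wide jobs.
They are used in Section~\ref{sec:few} for a bounded number of clusters and in Section~\ref{sec:many} for a large number of clusters.
The theorems follow in Section~\ref{sec:proof}.

\section{Distribution Technique}
\label{sec:distribution}

We treat both problems at once and speak of clusters and schedules in both.
A cluster has width $1$, and time runs upwards.
A job $j$ is a rectangle of width $w(j)\in(0,1]$ and height $h(j)$; for MCS, $w(j)=q(j)/m$ and $h(j)=p(j)$.
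We write $h(\cdot)$ and $\area(\cdot)$ for the total height and the total area of a set of rectangles.
An MCS schedule only requires that the jobs on each horizontal line of a cluster have total width at most $1$.
In particular, an overlap-free packing is feasible for both problems.

We allow fractional start times.
If the heights are integers, all start times can be rounded down at the end.
Indeed, jobs that then run together in a unit interval $[\tau,\tau+1)$ were already running together just before time $\tau+1$.

The first lemma is a special case of Steinberg's theorem.

\begin{lemma}[Steinberg \cite{Steinberg}]\label{lem:steinberg}
Any $n$ rectangles of width at most $1$, height at most $t$ and total area at most $t$ can be packed into a rectangle of width $1$ and height $2t$, in time $\Oh(n\log^2 n/\log\log n)$.
\end{lemma}

\emph{Next Fit} stacks rectangles in a given order and starts a new column whenever the next rectangle would exceed a given height limit.

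\begin{lemma}\label{lem:nextfit}
Rectangles of height at most $t$ and total height $H$ can be stacked in linear time
\begin{enumerate}
\item[(a)] into at most $2H/t+1$ columns of height at most $t$, or
\item[(b)] into columns of height at most $2t$, all but the last of which are higher than $4t/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use Next Fit with limit $t$.
Any two consecutive columns have total height above $t$.

For (b), use Next Fit with limit $2t$ and take the rectangles higher than $2t/3$ first.
Consider a column into which the next rectangle did not fit.
If that rectangle has height at most $2t/3$, the column is higher than $4t/3$.
Otherwise the column contains only rectangles higher than $2t/3$, and it contains at least two because any two rectangles fit.
\end{proof}

Call a set of rectangles a \emph{block} if it has a schedule on one cluster with makespan at most $1$.
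A cluster with makespan $2$ can take any two blocks.
By Lemma~\ref{lem:steinberg}, it can also take any rectangles of height at most $1$ and total area at most $1$.
By Lemma~\ref{lem:nextfit}(b), it can take an area of $4/3$ if all rectangles have the same width $\eps$ with $1/\eps\in\mathbb{N}$.
The next lemma combines these three ways to fill a cluster.

\begin{lemma}\label{lem:distribute}
Let $N\geq 2$ and $\eps=1/(40N)$.
Consider a set of rectangles of width and height at most $1$ that consists of
\begin{itemize}
\item $N$ blocks,
\item \emph{sticks}, which are rectangles of width exactly $\eps$, and
\item \emph{leftovers}, which have height at most $\eps$ each and total height at most $1/20$.
\end{itemize}
If the blocks and sticks have total area at most $N+1/20$, then the set has a schedule on $N$ clusters with makespan at most $2$.
\end{lemma}

\begin{proof}
Let $S$ be the total area of the sticks.
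The whole set has area at most $N+1/10$, and each stick and each leftover has area at most $\eps$.

Stack the sticks by Lemma~\ref{lem:nextfit}(b) with $t=1$.
Put the first $1/\eps$ columns, or all columns if there are fewer, side by side on the first cluster.
This cluster now holds all sticks or an area above $4/3$.
We distinguish three cases; see Figure~\ref{fig:cases} for the last two.

\medskip\noindent\emph{Case 1: $S\geq 6/5$.}
The first cluster holds an area of at least $6/5$.
Assign the blocks to the other $N-1$ clusters, at most two to each.
Then take the remaining sticks and the leftovers one at a time, and assign each to one of these $N-1$ clusters whose assigned area is at most $1-\eps$.
Such a cluster always exists, since otherwise the total area would exceed
\[
\frac65+(N-1)(1-\eps)>N+\frac15-\frac1{40}>N+\frac1{10}.
\]
If one of these clusters has received a stick or a leftover, its area is at most $1$, and we pack all its rectangles anew by Lemma~\ref{lem:steinberg}.
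Otherwise it holds at most two blocks, which we place on top of each other.

\medskip\noindent\emph{Case 2: $S<6/5$ and $N>2$.}
The first cluster holds all sticks.
Stacked on top of each other, the leftovers form one more block.
Since $N+1\leq 2(N-1)$, the other clusters can take all $N+1$ blocks.

\medskip\noindent\emph{Case 3: $S<6/5$ and $N=2$.}
Here we fill the first cluster differently.
Call a stick \emph{long} if it is higher than $3/4$.

\smallskip\noindent\emph{Case 3.1: There are at most $1/\eps$ long sticks.}
Divide the first cluster into $1/\eps$ columns and put the long sticks into different columns.
Add the other sticks one at a time, each to a currently lowest column.
The average height of the columns never exceeds $S$, so all sticks end below $6/5+3/4=39/20$.
The leftovers are stacked on top, and the second cluster takes the two blocks.

\smallskip\noindent\emph{Case 3.2: There are more than $1/\eps$ long sticks.}
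A row of $1/\eps$ long sticks is a block of area above $3/4$.
The first cluster takes this row and the given block of larger area.
The other block, the other sticks and the leftovers have total area at most
\[
\frac12\Bigl(2+\frac1{20}-S\Bigr)+\Bigl(S-\frac34\Bigr)+\frac1{20}=\frac{13}{40}+\frac S2<1 .
\]
By Lemma~\ref{lem:steinberg}, they fit on the second cluster.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\bx{0}{0}{2.6}{sticks}
\bx{1.5}{0}{1.3}{block}
\bx{1.5}{1.3}{2.6}{block}
\bx{3}{0}{1.3}{block}
\bx{3}{1.3}{1.7}{leftovers}
\node at (2.2,-0.4) {\small Case 2 for $N=3$};
\bx{5.3}{0}{2.2}{sticks}
\bx{5.3}{2.2}{2.6}{leftovers}
\bx{6.8}{0}{1.3}{block}
\bx{6.8}{1.3}{2.6}{block}
\node at (6.75,-0.4) {\small Case 3.1};
\bx{9.1}{0}{1.3}{long sticks}
\bx{9.1}{1.3}{2.6}{block}
\bx{10.6}{0}{2.6}{area $<1$}
\node at (10.55,-0.4) {\small Case 3.2};
\end{tikzpicture}
\caption{The distribution when the sticks have area below $6/5$.}
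\label{fig:cases}
\end{figure}

\section{Simplifying the Instance}
\label{sec:simplify}

Let $N\geq 2$, and let $\eps\leq 1/4$ with $1/\eps\in\mathbb{N}$.
With $h_{\max}$ the largest height of a job, define
\[
T:=\max\{h_{\max},\ \area(\jobs)/N\}\leq\OPT
\qquad\text{and}\qquad R:=1/\eps^3 .
\]
A job is \emph{narrow} if its width is at most $\eps^2$, and \emph{wide} otherwise.
Let $V$ be the total area of the narrow jobs.
Since $\area(\jobs)\leq NT$, the wide jobs have total height at most $NT/\eps^2$.

\subsection{Narrow Jobs}

\begin{lemma}\label{lem:sticks}
In time $\Oh(n)$, the narrow jobs can be packed into sticks of width $\eps$ and height at most $T$ whose total area $S$ satisfies $S\leq V+2\eps NT$.
\end{lemma}

\begin{proof}
Round the heights of the narrow jobs up to multiples of $T/n$.
They stay at most $T$, and the area grows by at most $\eps^2T$.
Sort the jobs by non-increasing rounded height using bucket sort.
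In this order, place them side by side in rows of width $\eps$, and start a new row whenever the next job does not fit.
The rows are the sticks.
The height $h_i$ of row $i$ is the rounded height of its first job.

Each row $i$ except the last is filled to a width above $\eps-\eps^2$ with jobs of rounded height at least $h_{i+1}$.
Hence $(1-\eps)\sum_{i\geq2}\eps h_i\leq V+\eps^2T$.
With $h_1\leq T$ and $V\leq NT$, we get
\[
S\leq \eps T+\frac{V+\eps^2T}{1-\eps}
=V+\frac{\eps(V+T)}{1-\eps}
\leq V+\frac43\,\eps(N+1)T\leq V+2\eps NT. \qedhere
\]
\end{proof}

\subsection{Wide Jobs}

The widths of wide jobs are rounded by linear grouping.

\begin{lemma}\label{lem:grouping}
Let $\F$ be a set of wide jobs of height at most $\mu$, and let $g:=h(\F)/R\leq\eps NT$.
In time $\Oh(Rn)$, we can find widths $w_1,\dots,w_R\in(\eps^2,1]$ and a partition of $\F$ into sets $\F_1,\dots,\F_R$ with the following properties.
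\begin{enumerate}
\item[(a)] The jobs in $\F_r$ have width at most $w_r$, and $h(\F_r)\leq g+\mu$.
\item[(b)] Disjoint rectangles, called \emph{slices}, can be cut out of the jobs in $\F$ such that for each $r\in\{2,\dots,R\}$ the slices of type $r$ have width $w_r$ and total height $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\F\neq\emptyset$.
Imagine the jobs stacked by non-increasing width, with ties broken by index.
Let $w_r$ be the width of the job that covers height $(r-1)g$.
Let $\F_r$ consist of the jobs whose lower edge lies in $[(r-1)g,rg)$.
This gives (a).

For $r\geq2$, the part of the stack between the heights $(r-2)g$ and $(r-1)g$ has width at least $w_r$ throughout.
Trimming it to width $w_r$ gives the slices of type $r$, which proves (b).

The stack does not have to be sorted.
The job covering a given height, and its position, can be found in time $\Oh(n)$ by weighted selection, that is, by repeated halving with the median algorithm of \cite{BFPRT}.
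Comparing each job with the $R$ selected jobs yields the partition.
\end{proof}

Take an optimal schedule and replace each job of $\F$ by the slices cut from it, leaving everything else in place.
The result is feasible and has makespan at most $\OPT$.
We call it the \emph{sliced schedule}.
It is used only in the analysis.

\section{An Algorithm for a Bounded Number of Clusters}
\label{sec:few}

In this section, $2\leq N<N_0:=160000$ and $\eps:=1/(40N)$.
Any quantity that depends only on $N$ is thus bounded by an absolute constant.
We glue the jobs into a constant number of boxes and show that the boxes satisfy the assumptions of Lemma~\ref{lem:distribute}.

\subsection{Building the Boxes}
\label{sec:boxes}

Let $C:=R+N\eps^{-2}(R+1)^{1/\eps^2}$.
Let $k$ be the smallest positive integer such that fewer than $k$ wide jobs are higher than
\[
\mu:=\frac{\eps T}{Ck}.
\]
We claim that $k\leq K:=\lceil\exp(CN/\eps^3)\rceil$.
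Otherwise, for each $i\leq K$, the $i$-th highest wide job is higher than $\eps T/(Ci)$.
The total height of the wide jobs then exceeds $(\eps T/C)\ln K\geq NT/\eps^2$, a contradiction.
So $k$ is found in time $\Oh(n)$ by testing $1,\dots,K$.

Call a wide job \emph{large} if it is higher than $\mu$, and \emph{flat} otherwise.
Apply Lemma~\ref{lem:grouping} to the set $\F$ of flat jobs.
We form three kinds of boxes.
\begin{itemize}
\item Each large job is a box. There are fewer than $k$ of them.
\item Each set $\F_r$ is stacked by Lemma~\ref{lem:nextfit}(a) with $t=\mu$.
Each column becomes a box of width $w_r$, called a \emph{plank} of type $r$.
There are at most $2h(\F)/\mu+R\leq 2NCK/\eps^3+R$ planks.
\item The sticks of Lemma~\ref{lem:sticks} are stacked by Lemma~\ref{lem:nextfit}(a) with $t=T$.
The columns are again sticks of total area $S$.
There are at most $2S/(\eps T)+1\leq 2N/\eps+4N+1$ of them.
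\end{itemize}
Altogether there are $\Oh(1)$ boxes, each of height at most $T$.
Every schedule of the boxes yields a schedule of the jobs whose makespan is no larger.

\subsection{Large and Flat Jobs}

\begin{lemma}\label{lem:blocks}
Scale time such that $\OPT=1$.
The large jobs and the planks can be partitioned into $N$ blocks of total area at most $N-V$ and a set of leftover planks of total height at most $1/20$.
\end{lemma}

\begin{proof}
Delete the narrow jobs from the sliced schedule.
Cut the time interval $[0,1)$ of each cluster at the start and end times of its large jobs.
This gives at most $N+2(k-1)\leq Nk$ \emph{slabs}.
A large job that meets a slab crosses it completely.
For MSP, the large jobs therefore divide the rest of the slab into rectangular \emph{gaps}.
For MCS, we draw the large jobs of each slab on the left, so that the remaining width forms a single gap, and we draw the slices on each line in any order.

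Describe each horizontal line of a slab by a word.
Going from left to right, write $*$ for each large job and $r$ for each slice of type $r$.
The word determines how many slices of each type the line meets in each gap.
All these objects are wider than $\eps^2$, so a word has fewer than $1/\eps^2$ letters.
Hence there are at most $(R+1)^{1/\eps^2}$ different words.

Now sort the lines of each slab by their words, keeping the large jobs in place.
More precisely, divide the slab into horizontal bands, one for each word that occurs.
The height of a band is the total measure of the lines of the slab with that word.
For each letter $r$ of the word, put a \emph{container} of type $r$ into the corresponding gap.
It has width $w_r$ and spans the height of the band.
The containers of a band fit side by side into their gaps because the slices on a line with that word did.

We obtain a feasible schedule of the large jobs and the containers with makespan at most $1$.
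For each $r\geq2$, the containers of type $r$ have the same total height $g$ as the slices of type $r$.
In particular, the containers have total area at most $\area(\F)$.
Let $c_r$ be the number of containers of type $r$.
Then
\[
R+\sum_{r\geq2} c_r\leq R+Nk\,\eps^{-2}(R+1)^{1/\eps^2}\leq Ck .
\]

For each $r\geq2$, stack the planks of type $r$ into the containers of type $r$, and move on to the next container whenever a plank does not fit.
If planks of this type remain at the end, each of the $c_r$ containers has less than $\mu$ of its height unused.
The remaining planks then have total height at most $(g+\mu)-(g-c_r\mu)=(c_r+1)\mu$.
The planks of type $1$ all remain, and they have total height at most $g+\mu$.
Since $T\leq1$, the total height of all leftover planks is at most
\[
g+Ck\mu\leq\eps N+\eps\leq 2\eps N=\frac1{20}.
\]
The large jobs and planks on each cluster form a block.
These blocks have total area at most that of the wide jobs, which is $\area(\jobs)-V\leq N-V$.
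\end{proof}

\subsection{Summary}

The algorithm has three steps.
\begin{enumerate}
\item Build the boxes as in Section~\ref{sec:boxes}.
\item Compute an optimal schedule of the boxes on $N$ clusters by enumeration.
\item Replace each box by the jobs inside it.
\end{enumerate}

Steps 1 and 3 take time $\Oh(n)$.
For Step 2, note that in an optimal schedule we can move the boxes down as far as possible and then, for MSP, to the left as far as possible.
Afterwards each start time is the total height of a subset of the boxes, and each left edge lies at the total width of a subset.
So there are only $\Oh(1)$ candidates to test.

To bound the makespan, scale time such that $\OPT=1$.
By Lemma~\ref{lem:blocks}, the boxes consist of $N$ blocks, the sticks, and leftovers of height at most $\mu\leq\eps$ each and total height at most $1/20$.
By Lemmas~\ref{lem:sticks} and~\ref{lem:blocks}, the blocks and sticks have total area at most
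\[
(N-V)+(V+2\eps N)=N+\frac1{20}.
\]
Lemma~\ref{lem:distribute} shows that the boxes have a schedule with makespan at most $2$.
The schedule found in Step 2 is at least as good, so the algorithm has ratio $2$.

\section{An Algorithm for a Large Number of Clusters}
\label{sec:many}

Now let $N\geq N_0$ and $\eps:=1/20$, so that $R=8000$ and $N\geq 20R$.
Apply Lemma~\ref{lem:sticks} to the narrow jobs, and apply Lemma~\ref{lem:grouping} with $\mu=T$ to the set $\F$ of all wide jobs.
The jobs in $\F_r$ are the objects of type $r$.
The sticks are the objects of type $0$, and we set $w_0:=\eps$.
Let $H_r$ be the total height of the objects of type $r$.

A \emph{configuration} is a vector $a=(a_0,\dots,a_R)$ of non-negative integers with $\sum_r a_rw_r\leq1$.
As all $w_r$ exceed $\eps^2$, there are $\Oh(1)$ configurations.
Consider the linear program
\[
\min\ \sum_a x_a
\qquad\text{subject to}\qquad
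\sum_a a_rx_a\geq H_r\quad(r=0,\dots,R),\qquad x\geq0,
\]
and let $X$ be its optimal value.

\begin{lemma}\label{lem:lp}
It holds that $X\leq\frac54N\,\OPT$.
\end{lemma}

\begin{proof}
Scale time such that $\OPT=1$.
Each horizontal line at a time in $[0,1)$ in a cluster of the sliced schedule defines a configuration $a$ as follows.
For $r\geq1$, let $a_r$ be the number of slices of type $r$ on the line.
Let $a_0:=\lfloor z/\eps\rfloor$, where $z$ is the total width of the narrow jobs on the line.
Let $x_a$ be the total measure of the lines with configuration $a$.
Then
\[
\sum_a x_a=N,\qquad \sum_a a_0x_a\geq \frac V\eps-N,\qquad \sum_a a_rx_a=g\quad\text{for } r\geq2 .
\]

We complete $x$ to a feasible solution.
By Lemma~\ref{lem:sticks}, $H_0=S/\eps\leq V/\eps+2N$, so type $0$ lacks a height of at most $3N$.
The configuration with $a_0=1/\eps$ covers this at a cost of $3\eps N$.
By Lemma~\ref{lem:grouping}(a), type $1$ lacks at most $g+1$ and each type $r\geq2$ lacks at most $1$.
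Configurations with a single object cover this at a cost of $g+R\leq\eps N+R$.
Therefore $X\leq(1+4\eps)N+R\leq\frac54N$.
\end{proof}

The algorithm computes an optimal basic solution $x$ in constant time by trying all bases.
This solution has at most $R+1$ positive entries.
Let
\[
t:=\max\Bigl\{T,\ \frac{4X}{5N}\Bigr\}.
\]
By Lemma~\ref{lem:lp}, $t\leq\OPT$.
For each configuration $a$, reserve $\lceil 3x_a/(4t)\rceil$ clusters and divide each of them into $a_r$ columns of width $w_r$, for all $r$.
The number of reserved clusters is at most
\[
\frac{3X}{4t}+R+1\leq\frac{15}{16}N+R+1\leq N .
\]

Type $r$ receives at least $\sum_a a_r\cdot 3x_a/(4t)\geq 3H_r/(4t)$ columns, and hence at least $\lceil 3H_r/(4t)\rceil$.
Its objects have height at most $t$, so Lemma~\ref{lem:nextfit}(b) stacks them into at most $\lceil 3H_r/(4t)\rceil$ columns of height at most $2t$.
Thus all jobs are packed with makespan at most $2t\leq2\OPT$.
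The running time is $\Oh(n+N)=\Oh(n)$.

\subsection{Proof of Theorems~\ref{thm:MCS} and~\ref{thm:MSP}}
\label{sec:proof}

For $N\geq2$, we use the algorithm of Section~\ref{sec:few} if $N<N_0$ and the algorithm above otherwise.
Both have ratio $2$ and run in time $\Oh(n)$.

The case $N=1$ is classical.
Let $T:=\max\{h_{\max},\area(\jobs)\}\leq\OPT$.
For MSP, apply Lemma~\ref{lem:steinberg} with $t=T$.

For MCS, we use list scheduling \cite{GG,TWY} and recall its analysis.
Sort the jobs by non-decreasing width.
At time $0$ and whenever jobs end, start waiting jobs in this order as long as they fit.
With a heap of end times, this takes time $\Oh(n\log n)$.
Let $M$ be the makespan and $u(\tau)$ the width in use at time $\tau$.
If $M\leq2h_{\max}$, we are done.
Otherwise, for each $\tau\in[0,M/2)$, some job is running at time $\tau+M/2$.
This job started after $\tau$, so it did not fit at time $\tau$.
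Hence $u(\tau)+u(\tau+M/2)>1$.
Integrating over $\tau$ gives $\area(\jobs)>M/2$, and so $M<2T$.
\qed

\section{Conclusion}

For both MCS and MSP, the ratio $2$ can be reached in linear time for every $N\geq2$ without an approximation scheme for a single cluster.
The schemes of \cite{JR} are of independent interest, and we have not reproved them.

Our simplification concerns the proof and does not make the algorithm practical.
We have not optimized the constants, and the enumeration in Section~\ref{sec:few} is even more expensive than the constants in \cite{JR}.
It remains open whether a practical algorithm in the spirit of \cite{EJOP} can achieve the ratio $2$ for every number of clusters.

\begin{thebibliography}{99}
\small

\bibitem{BFPRT}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest and R.~E. Tarjan.
Time bounds for selection.
\emph{J. Comput. Syst. Sci.} 7, 1973.

\bibitem{BDJOT}
M.~Bougeret, P.-F. Dutot, K.~Jansen, C.~Otte and D.~Trystram.
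Approximation algorithms for multiple strip packing.
\emph{WAOA}, 2009.

\bibitem{CGJT}
E.~G. Coffman, Jr., M.~R. Garey, D.~S. Johnson and R.~E. Tarjan.
Performance bounds for level-oriented two-dimensional packing algorithms.
\emph{SIAM J. Comput.} 9, 1980.

\bibitem{EJOP}
B.~Edler, K.~Jansen, F.~Ohnesorge and L.~Pirotton.
Improved approximation algorithms for parallel task scheduling and multiple cluster scheduling.
\emph{SPAA}, 2026. arXiv:2607.00878.

\bibitem{FL}
W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\eps$ in linear time.
\emph{Combinatorica} 1, 1981.

\bibitem{GG}
M.~R. Garey and R.~L. Graham.
Bounds for multiprocessor scheduling with resource constraints.
\emph{SIAM J. Comput.} 4, 1975.

\bibitem{HJPSS}
R.~Harren, K.~Jansen, L.~Pr\"adel, U.~M. Schwarz and R.~van Stee.
Two for one: tight approximation of 2D bin packing.
\emph{Int. J. Found. Comput. Sci.} 24, 2013.

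\bibitem{JP}
K.~Jansen and L.~Porkolab.
Linear-time approximation schemes for scheduling malleable parallel tasks.
\emph{Algorithmica} 32, 2002.

\bibitem{JR}
K.~Jansen and M.~Rau.
Linear time algorithms for multiple cluster scheduling and multiple strip packing.
arXiv:1902.03428, 2019.

\bibitem{JS}
K.~Jansen and R.~Solis-Oba.
Rectangle packing with one-dimensional resource augmentation.
\emph{Discrete Optim.} 6, 2009.

\bibitem{JT}
K.~Jansen and D.~Trystram.
Scheduling parallel jobs on heterogeneous platforms.
\emph{Electron. Notes Discrete Math.} 55, 2016.

\bibitem{KKRSV}
D.~Kar, A.~Khan, M.~Rau, A.-B. Str\"omberg and A.~Vesterlund.
A tight 2-approximation for demand bin packing.
arXiv:2612.13077, 2026.

\bibitem{KR}
C.~Kenyon and E.~R\'emila.
A near-optimal solution to a two-dimensional cutting stock problem.
\emph{Math. Oper. Res.} 25, 2000.

\bibitem{SW}
S.~V. Sevastianov and G.~J. Woeginger.
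Makespan minimization in open shops: a polynomial time approximation scheme.
\emph{Math. Program.} 82, 1998.

\bibitem{Steinberg}
A.~Steinberg.
A strip-packing algorithm with absolute performance bound 2.
\emph{SIAM J. Comput.} 26, 1997.

\bibitem{TWY}
J.~Turek, J.~L. Wolf and P.~S. Yu.
Approximate algorithms for scheduling parallelizable tasks.
\emph{SPAA}, 1992.

\bibitem{YHZ}
D.~Ye, X.~Han and G.~Zhang.
Online multiple-strip packing.
\emph{Theor. Comput. Sci.} 412, 2011.

\bibitem{Zhuk}
S.~N. Zhuk.
Approximate algorithms to pack rectangles into several strips.
\emph{Discrete Math. Appl.} 16, 2006.

\end{thebibliography}
\end{document}
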